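\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\begin{document}
\title{Sharp covariance bounds for the asymptotic\\ empirical copula process in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
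For a bivariate left-tail decreasing copula, the asymptotic covariance $\hat K$ of the empirical copula process is known to be at most the covariance $K$ obtained with known margins. In dimension $d$, the optimal comparison is shown to be $-(d-1)K\le\hat K\le(d-1)^2K$. For extreme-value copulas with $d\ge3$, the optimal upper constant is $\lfloor(d-1)^2/4\rfloor$ for covariances and $\max\{1,(d-1)/4\}$ for variances. Over that class, ranks therefore reduce all covariances exactly when $d\le3$, and all pointwise variances exactly when $d\le5$.
\end{abstract}

\section{Introduction}

Let $(X_1,\ldots,X_d)$, $d\ge2$, be a random vector with continuous margins $F_1,\ldots,F_d$. Its copula $C$ is the joint distribution function of the variables $U_j=F_j(X_j)$. Given a random sample of size $n$, write $C_n$ for the empirical distribution function of the observations transformed by the true margins. Write $\hat C_n$ for the empirical copula, in which the empirical margins are used instead.

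For $\bu\in[0,1]^d$ and $S\subset\{1,\ldots,d\}$, let $\bu_S$ be the vector obtained from $\bu$ by replacing the coordinates outside $S$ by $1$, and put $\bu_j=\bu_{\{j\}}$. Minima $\wedge$, maxima $\vee$ and exponentials of vectors are taken componentwise. The weak limit of $n^{1/2}(C_n-C)$ is the centered Gaussian process $\C$ with covariance
\[
K(\bu,\bv)=C(\bu\wedge\bv)-C(\bu)C(\bv).
\]
It is assumed throughout that each partial derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $\{\bu\in[0,1]^d:0<u_j<1\}$; it is set to $0$ elsewhere. By \cite[Proposition~3.1]{S12}, $n^{1/2}(\hat C_n-C)$ then converges weakly to
\[
\CC(\bu)=\C(\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\C(\bu_j),
\]
whose covariance function is denoted by $\hat K$.

Genest and Segers \cite[Proposition~1]{GS10} proved that if $d=2$ and $C$ is left-tail decreasing (LTD), then
\begin{equation}\label{eq:GS}
\hat K(\bu,\bv)\le K(\bu,\bv)\qquad\text{for all }\bu,\bv\in[0,1]^d.
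\end{equation}
They also verified \eqref{eq:GS} at independence for every $d$, and raised the problem of a general multivariate extension. Sufficient conditions in higher dimensions were later given by Genest, Mesfioui and Ne\v{s}lehov\'a \cite{GMN19}. Related bivariate comparisons are available for estimators of extreme-value copulas \cite[Proposition~4.2]{GS09} and of tail copulas \cite{B14}.

The purpose of this paper is to determine, in every dimension, the best constant in \eqref{eq:GS} over two whole classes of copulas, with no restriction on the strength of dependence. The results are as follows.
\begin{center}
\begin{tabular}{llcc}
\hline
Class & Comparison & Best constant, $d\ge3$ & Constant $1$ valid iff\\
\hline
LTD & covariances or variances & $(d-1)^2$ & $d=2$\\
Extreme-value & covariances & $\lfloor(d-1)^2/4\rfloor$ & $d\le3$\\
Extreme-value & variances & $\max\{1,(d-1)/4\}$ & $d\le5$\\
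\hline
\end{tabular}
\end{center}
For LTD copulas an optimal lower bound is also obtained. When $d=2$, it strengthens \eqref{eq:GS} to $|\hat K|\le K$.

Section~\ref{s:main} contains the bounds and the examples that show their optimality. Section~\ref{s:inf} applies them to rank-based estimators. Section~\ref{s:disc} examines the role of the assumptions and answers a question of \cite{GS10} about negative dependence. Proofs are deferred to the Appendix.

\section{Main results}\label{s:main}

Call a $d$-variate copula LTD if it is positive on $(0,1]^d$ and if, for every $S\subset\{1,\ldots,d\}$,
\begin{equation}\label{eq:ltd}
\frac{C(\bu)}{C(\bu_S)}=\Pr(U_j\le u_j\text{ for }j\notin S\mid U_j\le u_j\text{ for }j\in S)
\end{equation}
is non-increasing in each $u_j$ with $j\in S$. For $d=2$, this is the notion of \cite{EP72} used in \cite{GS10}. The choice $S=\{j\}$ shows that the elasticities
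\[
e_j(\bu)=u_j\dot C_j(\bu)/C(\bu)
\]
lie in $[0,1]$. Their sum, $\sigma(\bu)$, is thus at most $d$.

\begin{proposition}\label{p:ltd}
If $C$ is LTD, then for all $\bu,\bv\in[0,1]^d$,
\begin{equation}\label{eq:two}
-(d-1)\,K(\bu,\bv)\le\hat K(\bu,\bv)\le(d-1)^2\,K(\bu,\bv).
\end{equation}
Both constants are optimal for every $d\ge2$, and the upper one is already optimal for $\bu=\bv$. At given points $\bu,\bv\in(0,1]^d$, the factor $(d-1)^2$ may be replaced by
\[
\max\bigl[1,\{\sigma(\bu)-1\}\{\sigma(\bv)-1\}\bigr].
\]
\end{proposition}

The constants cannot be improved even among Archimedean copulas.

\begin{example}\label{ex:arch}
If $\psi$ is the Laplace transform of a positive random variable, then $C(\bu)=\psi\{\sum_j\psi^{-1}(u_j)\}$ is a copula \cite{MO88}. It is LTD, because $\psi$ is log-convex and hence $\psi(s+t)/\psi(s)$ is non-decreasing in $s$. Take
\[
\psi(t)=\tfrac12\{\exp(-t/N)+\exp(-Nt)\},\qquad t_N=(\log N)/N.
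\]
Let all coordinates of $\bu$ equal $\psi(1)$, and all those of $\bv$ equal $\psi(t_N)$. As $N\to\infty$,
\[
\dot C_j(\bu)=\frac{\psi'(d)}{\psi'(1)}\to1,\qquad
\dot C_j(\bv)=\frac{\psi'(d\,t_N)}{\psi'(t_N)}\le N^{-1}+N^{1-d}\to0.
\]
At the points $\bu,\bv,\bu_j,\bv_j$ and their pairwise minima, $C$ lies between $\psi(d)$ and $\psi(t_N)$, which both tend to $1/2$. So $K\to1/4$ at every pair of these points, and
\[
\hat K(\bu,\bu)/K(\bu,\bu)\to(d-1)^2,\qquad \hat K(\bu,\bv)/K(\bu,\bv)\to-(d-1).
\]
In particular, the LTD property does not imply \eqref{eq:GS} for any $d\ge3$.
\end{example}

Max-stability leads to smaller constants. An extreme-value copula is of the form $C\{\exp(-\bx)\}=\exp\{-\ell(\bx)\}$ for $\bx\in[0,\infty)^d$, where
\begin{equation}\label{eq:ell}
\ell(\bx)=\int_\Delta\max_j(x_jw_j)\,H(\dd\bw)
\end{equation}
and $H$ is a measure on the unit simplex $\Delta$ with $\int w_j\,H(\dd\bw)=1$ for all $j$; see, e.g., \cite{GuS12}. Such a copula is LTD. Indeed, minus the logarithm of \eqref{eq:ltd} is the integral of $(\max_{j\notin S}x_jw_j-\max_{j\in S}x_jw_j)_+$, which is non-increasing in $x_j$ for $j\in S$.

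\begin{proposition}\label{p:cov}
Let $C$ be an extreme-value copula in dimension $d\ge3$, and set $\kappa_d=\lfloor(d-1)^2/4\rfloor$. Then for all $\bu,\bv\in[0,1]^d$,
\[
\hat K(\bu,\bv)\le\kappa_d\,K(\bu,\bv).
\]
The constant is optimal. In particular, \eqref{eq:GS} holds for all $d$-variate extreme-value copulas if and only if $d\le3$.
\end{proposition}

For variances, the constant grows only linearly in $d$. The same is true for integrals along the curves $s\mapsto\exp(-s\bx)$, which arise in the estimation of $\ell$.

\begin{proposition}\label{p:var}
Let $C$ be an extreme-value copula in dimension $d\ge3$, and set $\gamma_d=\max\{1,(d-1)/4\}$. Then for all $\bu\in[0,1]^d$,
\[
\var\{\CC(\bu)\}\le\gamma_d\var\{\C(\bu)\},
\]
and the constant is optimal. More generally, let $\bx\in[0,\infty)^d$ be non-zero and let $\nu$ be a positive measure on $(0,\infty)$ that integrates the standard deviation of $\C\{\exp(-s\bx)\}$. Then
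\begin{equation}\label{eq:ray}
\var\int\CC\{\exp(-s\bx)\}\,\nu(\dd s)\le\gamma_d\var\int\C\{\exp(-s\bx)\}\,\nu(\dd s).
\end{equation}
\end{proposition}

The worst cases are found near the upper corner of the cube. Let $W$ be a centered Gaussian process on $[0,\infty)^d$ with covariance $\ell(\bx)+\ell(\by)-\ell(\bx\vee\by)$, and put
\begin{equation}\label{eq:W}
\hat W(\bx)=W(\bx)-\sum_{j:\,x_j>0}\dot\ell_j(\bx)\,W(0,\ldots,0,x_j,0,\ldots,0).
\end{equation}
Take $\bu=\exp(-s\bx)$ and $\bv=\exp(-s\by)$. By the homogeneity of $\ell$, as $s\downarrow0$,
\begin{equation}\label{eq:corner}
K(\bu,\bv)/s\to\cov\{W(\bx),W(\by)\},\qquad
\hat K(\bu,\bv)/s\to\cov\{\hat W(\bx),\hat W(\by)\}.
\end{equation}

\begin{example}\label{ex:tawn}
For $\theta>1$ and $\varepsilon\in(0,1)$, consider the asymmetric logistic model \cite{T90}
\[
\ell(\bx)=\Bigl\{x_1^\theta+\sum_{j\ge2}(\varepsilon x_j)^\theta\Bigr\}^{1/\theta}+(1-\varepsilon)\sum_{j\ge2}x_j.
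\]
Let $x_1=y_1=1$ and $x_j,y_j\in\{0,h\}$ for $j\ge2$, where $0<h<1/\varepsilon$. Denote by $p$, $q$ and $r$ the numbers of indices $j\ge2$ at which $\bx$, $\by$ and $\bx\wedge\by$ are positive.

Let $\theta\to\infty$ and then $h\uparrow1/\varepsilon$. In the limit, $\dot\ell_1(\bx)=1$, and $\dot\ell_j(\bx)=1-\varepsilon$ if $j\ge2$ and $x_j>0$; the same holds at $\by$. With $\delta=(1-\varepsilon)/\varepsilon$ and independent standard Normal variables $N_j$, the limiting covariances at the points $\bz$ occurring in \eqref{eq:W} are those of
\[
W(\bz)=N_1+\delta^{1/2}\sum_{j\ge2:\,z_j>0}N_j.
\]
This gives $\hat W(\bx)=-p(1-\varepsilon)N_1+\varepsilon\delta^{1/2}\sum_{j\ge2:\,x_j>0}N_j$, and therefore
\[
\frac{\cov\{\hat W(\bx),\hat W(\by)\}}{\cov\{W(\bx),W(\by)\}}
\to\frac{pq(1-\varepsilon)^2+r\varepsilon(1-\varepsilon)}{1+r(1-\varepsilon)/\varepsilon}.
\]
For $r=0$, $p=\lfloor(d-1)/2\rfloor$ and $q=d-1-p$, the right-hand side tends to $\kappa_d$ as $\varepsilon\downarrow0$. For $p=q=r=d-1$ and $\varepsilon=1/2$, one has $\bx=\by$ and it equals $(d-1)/4$. By \eqref{eq:corner}, the ratio $\hat K/K$ comes arbitrarily close to these values.
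\end{example}

\section{Consequences for inference}\label{s:inf}

As observed in \cite[Proposition~3]{GS10}, a pointwise comparison of covariances carries over to monotone functionals. That argument now gives the following.

\begin{proposition}\label{p:fun}
Let $\T$ be a non-decreasing real functional on the bounded functions on $[0,1]^d$, Hadamard differentiable at $C$ tangentially to the continuous functions. Let $\Theta$ and $\hat\Theta$ be the weak limits of $n^{1/2}\{\T(C_n)-\T(C)\}$ and $n^{1/2}\{\T(\hat C_n)-\T(C)\}$. If $C$ is LTD, then $\var(\hat\Theta)\le(d-1)^2\var(\Theta)$. If $C$ is an extreme-value copula and $d\ge3$, then $\var(\hat\Theta)\le\kappa_d\var(\Theta)$.
\end{proposition}

For every trivariate extreme-value copula, ranks are thus at least as efficient as the true margins for the plug-in estimation of $\int C(\bu)\,\dd\bu$ and $\int C(t,t,t)\,\dd t$. These integrals define multivariate versions of Spearman's rho and footrule.

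Next, consider the rank-based Pickands and Cap\'era\`a--Foug\`eres--Genest estimators of $\ell(\bw)$, $\bw\in\Delta$. Suppose that each second derivative $\ddot C_{ij}$ exists and is continuous on the set where $0<u_i,u_j<1$, and that $\max\{u_i(1-u_i),u_j(1-u_j)\}|\ddot C_{ij}(\bu)|$ is bounded there. By \cite[Theorem~1]{GuS12}, the estimation errors, multiplied by $n^{1/2}$, converge weakly to
\[
-\ell^2(\bw)\int_0^\infty\CC\{\exp(-s\bw)\}\,\dd s
\qquad\text{and}\qquad
-\ell(\bw)\int_0^\infty\CC\{\exp(-s\bw)\}\,\frac{\dd s}{s}.
\]
With known margins and no endpoint correction, $\C$ takes the place of $\CC$. The process $s\mapsto\C\{\exp(-s\bw)\}$ has the covariance of $\1(\zeta\ge s)$, where $\zeta$ is exponential with rate $\ell(\bw)$. The two variances are then
\[
\ell^4(\bw)\var(\zeta)=\ell^2(\bw)\qquad\text{and}\qquad\ell^2(\bw)\var(\log\zeta)=\pi^2\ell^2(\bw)/6.
\]
By \eqref{eq:ray}, the asymptotic variances of the rank-based estimators are at most $\gamma_d$ times these values. The efficiency comparison proved for $d=2$ in \cite[Section~4.2]{GS09} therefore holds for all $d\le5$.

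Finally, $\hat W$ is the limit process of the rank-based empirical stable tail dependence function \cite{EKS12}, and $W$ is its counterpart for known margins. Here the maximum with $1$ can be dropped from $\gamma_d$.

\begin{proposition}\label{p:tail}
For every $d\ge2$ and $\bx\in[0,\infty)^d$,
\[
\var\{\hat W(\bx)\}\le\frac{d-1}{4}\,\var\{W(\bx)\}=\frac{d-1}{4}\,\ell(\bx),
\]
and the constant is optimal.
\end{proposition}

In this problem, ranks remove at least three quarters of the asymptotic variance when $d=2$, and at least half of it when $d=3$.

\section{Discussion}\label{s:disc}

Conditions under which \eqref{eq:GS} holds for negatively dependent copulas were asked for in \cite{GS10}. There are none. As $\CC(\bu_i)=0$, Inequality \eqref{eq:GS} forces $K(\bu_i,\bv)\ge0$ for all $i$, $\bu$ and $\bv$. Taking $\bv=\bu_S$ with $i\notin S$ gives $C(\bu_{S\cup\{i\}})\ge u_iC(\bu_S)$, whence $C(\bu)\ge\Pi(\bu)=u_1\cdots u_d$. The only copula $C\le\Pi$ that satisfies \eqref{eq:GS} is thus $\Pi$ itself.

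It was also suggested in \cite{GS10} that the bivariate result should extend to a suitable neighborhood of independence. For $d\ge4$, this cannot be a neighborhood in the uniform metric, even within the extreme-value class. The copulas of Example~\ref{ex:tawn} satisfy $\Pi\le C\le\Pi^{1-\varepsilon}$, yet the constant $\kappa_d\ge2$ is approached as $\varepsilon\downarrow0$.

In Proposition~\ref{p:ltd}, it is not enough to impose the monotonicity of \eqref{eq:ltd} for singletons $S$. If $D$ is a bivariate LTD copula with $D(s,t)>st$, then
\[
C(\bu)=\tfrac12\{D(u_1,u_2)u_3u_4+u_1u_2D(u_3,u_4)\}
\]
has this weaker property. At $\bu=(s,t,1,1)$ and $\bv=(1,1,s,t)$, however, $K(\bu,\bv)=-\{D(s,t)-st\}^2/4<0$, which is incompatible with \eqref{eq:two}.

The constants found here describe the worst case over a class. Individual copulas may satisfy \eqref{eq:GS} in higher dimensions, and sufficient conditions for this are the subject of \cite{GMN19}. The full text of that paper was not available for a detailed comparison, and its conditions are not claimed to follow from the present results. A simple characterization of all copulas satisfying \eqref{eq:GS} is left open.

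\section*{Appendix: Proofs}

Both $K$ and $\hat K$ vanish if a coordinate of $\bu$ or $\bv$ is zero, so let $\bu,\bv\in(0,1]^d$. Define
\[
k(\bu,\bv)=\frac{K(\bu,\bv)}{C(\bu)C(\bv)},\qquad
\hat k(\bu,\bv)=\frac{\hat K(\bu,\bv)}{C(\bu)C(\bv)}.
\]
Write $e_i=e_i(\bu)$, $f_j=e_j(\bv)$, $a_i=k(\bu_i,\bv)$, $b_j=k(\bu,\bv_j)$ and $c_{ij}=k(\bu_i,\bv_j)$. Omitting the arguments $(\bu,\bv)$, bilinearity of the covariance gives
\begin{equation}\label{eq:A1}\tag{A1}
\hat k=k-\sum_ie_ia_i-\sum_jf_jb_j+\sum_{i,j}e_if_jc_{ij}.
\end{equation}

\begin{lemma}\label{l:mono}
If $C$ is LTD, then $0\le k(\bu_i,\bv)\le k(\bu,\bv)$ for all $i$ and all $\bu,\bv\in(0,1]^d$.
\end{lemma}

\begin{proof}
The claim is that
\[
C(\bv)\le\frac{C(\bu_i\wedge\bv)}{u_i}\le\frac{C(\bu\wedge\bv)}{C(\bu)}.
\]
The LTD property for $\{i\}$ gives $C(\bu_i\wedge\bv)\ge C(\bv)(u_i\wedge v_i)/v_i\ge u_iC(\bv)$, which is the first inequality. For the second, put $\bz=\bu\wedge\bv$ and $S=\{j:v_j<u_j\}$.

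If $i\in S$, then $\bu_i\wedge\bv=\bv$. Since $\bz$ arises from $\bu$ by lowering the coordinates in $S$, the LTD property for $S$ yields
\[
\frac{C(\bz)}{C(\bu)}\ge\frac{C(\bv_S)}{C(\bu_S)}\ge\frac{C(\bv)}{u_i}.
\]
If $i\notin S$, use the LTD property for $S^c$ to raise the coordinates of $\bz$ in $S^c\setminus\{i\}$ to $1$. As $\bz_{S^c}=\bu_{S^c}\ge\bu$, one gets
\[
\frac{C(\bz)}{C(\bu)}\ge\frac{C(\bz)}{C(\bz_{S^c})}\ge\frac{C(\bz_{S\cup\{i\}})}{u_i}\ge\frac{C(\bu_i\wedge\bv)}{u_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ltd}]
By Lemma~\ref{l:mono} and the symmetry of $k$, one has $a_i,b_j\in[0,k]$ and $0\le c_{ij}\le a_i\wedge b_j$. Replacing $c_{ij}$ by $a_i\wedge b_j$ in \eqref{eq:A1} leads to
\[
\hat k\le\int_0^k\Bigl\{1-\sum_ie_i\1(t<a_i)\Bigr\}\Bigl\{1-\sum_jf_j\1(t<b_j)\Bigr\}\,\dd t.
\]
The two factors lie in $[1-\sigma(\bu),1]$ and $[1-\sigma(\bv),1]$, respectively. Their product is thus at most $\max[1,\{\sigma(\bu)-1\}\{\sigma(\bv)-1\}]\le(d-1)^2$, which proves both upper bounds.

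For the lower bound, note that $c_{ii}=1/(u_i\vee v_i)-1$ equals $a_i$ if $u_i\ge v_i$, and $b_i$ otherwise. Hence $c_{ii}=a_i\wedge b_i$. If, say, $a_i\ge b_i$, then
\[
e_ia_i+f_ib_i-e_if_ic_{ii}=e_ia_i+(1-e_i)f_ib_i\le a_i\le k,
\]
and the other case is symmetric. Dropping the non-negative terms with $i\ne j$ from \eqref{eq:A1} gives $\hat k\ge(1-d)k$. Optimality was shown in Example~\ref{ex:arch}.
\end{proof}

The remaining bounds rest on a representation of $k$ as the measure of an intersection. It is built from the standard exponential series for a Poisson process. Homogeneity enters through identity \eqref{eq:A3}.

\begin{lemma}\label{l:rep}
Let $C$ be an extreme-value copula. There exist a $\sigma$-finite measure space $(\Omega,\rho)$ and sets $G(\bx)$ and $G_j(t)$ of finite measure with the following properties. The sets $G_j(t)$ increase with $t\ge0$, $G_j(0)=\emptyset$ and $G_j(x_j)\subset G(\bx)$. For $\bu=\exp(-\bx)$ and $\bv=\exp(-\by)$, one has $k=\rho\{G(\bx)\cap G(\by)\}$ and
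\begin{equation}\label{eq:A2}\tag{A2}
\hat k=\int\Bigl(\1_{G(\bx)}-\sum_je_j\1_{G_j(x_j)}\Bigr)\Bigl(\1_{G(\by)}-\sum_jf_j\1_{G_j(y_j)}\Bigr)\,\dd\rho.
\end{equation}
Moreover, for each $\bx$ there is a measurable map $I_{\bx}:\Omega\to\{1,\ldots,d\}$ such that
\begin{equation}\label{eq:A3}\tag{A3}
\rho[G_j(t)\cap\{I_{\bx}=j\}]=e_j\,\rho\{G_j(t)\}\qquad\text{whenever }x_j>0\text{ and }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the product of Lebesgue measure and $H$ on $E=(0,\infty)\times\Delta$. Put
\[
E_j(t)=\{(r,\bw):r\le tw_j\},\qquad E(\bx)=\bigcup_jE_j(x_j).
\]
Then $\mu\{E_j(t)\}=t$, $\mu\{E(\bx)\}=\ell(\bx)$ and $E(\bx\vee\by)=E(\bx)\cup E(\by)$. Consequently,
\[
k=\exp\{\ell(\bx)+\ell(\by)-\ell(\bx\vee\by)\}-1=\sum_{n\ge1}\frac{[\mu\{E(\bx)\cap E(\by)\}]^n}{n!}.
\]
Let $\Omega$ be the disjoint union of the spaces $E^n$, $n\ge1$, with $\rho=\mu^{\otimes n}/n!$ on $E^n$. Set $G(\bx)=\bigcup_nE(\bx)^n$ and $G_j(t)=\bigcup_nE_j(t)^n$. The formula for $k$ follows, and applying it to each term of \eqref{eq:A1} gives \eqref{eq:A2}.

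On $E$, let $I_{\bx}(r,\bw)$ be the smallest index maximizing $x_jw_j$. On $E^n$, evaluate this map at the first component. Suppose that $x_j>0$. By dominated convergence in \eqref{eq:ell}, the left and right derivatives of $\ell$ in $x_j$ are the $H$-integrals of $w_j$ over $\{x_jw_j>\max_{i\ne j}x_iw_i\}$ and $\{x_jw_j\ge\max_{i\ne j}x_iw_i\}$. Both equal $\dot\ell_j(\bx)=e_j$, and the set $\{I_{\bx}=j\}$ lies between these two sets. Hence
\begin{equation}\label{eq:A4}\tag{A4}
\mu[E_j(t)\cap\{I_{\bx}=j\}]=e_jt.
\end{equation}
Multiplying by $t^{n-1}/n!$ and summing over $n\ge1$ gives \eqref{eq:A3}.
\end{proof}

\begin{lemma}\label{l:comb}
Let $d\ge3$, let $(\Omega_0,\rho)$ be a finite measure space, and let $P,Q$ be complementary subsets of $\{1,\ldots,d\}$. Consider measurable sets with $A_j\subset B_j$ for $j\in P$ and $B_j\subset A_j$ for $j\in Q$, and put $D_j=A_j\cap B_j$. Suppose that numbers $e_j,f_j\in[0,1]$ and measurable maps $I,J:\Omega_0\to\{1,\ldots,d\}$ satisfy, for all $j$,
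\[
\rho(D_j\cap\{I=j\})=e_j\rho(D_j),\qquad\rho(D_j\cap\{J=j\})=f_j\rho(D_j).
\]
Then $L=\sum_je_j\1_{A_j}$ and $M=\sum_jf_j\1_{B_j}$ satisfy $\int(L-1)(M-1)\,\dd\rho\le\kappa_d\,\rho(\Omega_0)$.
\end{lemma}

\begin{proof}
For $\omega\in\Omega_0$, let $S=\{j:\omega\in D_j\}$. For any constants $\alpha_j,\beta_j$, the function
\[
R=\sum_{j\in S}\bigl[\alpha_j\{e_j-\1(I=j)\}+\beta_j\{f_j-\1(J=j)\}\bigr]
\]
has integral zero. It therefore suffices to choose these weights so that, at every $\omega$,
\begin{equation}\label{eq:A5}\tag{A5}
(L-1)(M-1)\le\kappa_d+R.
\end{equation}
Write $\xi_j=e_j\1_{A_j}$ and $\eta_j=f_j\1_{B_j}$. If $j\notin S$, then $\xi_j=0$ for $j\in P$ and $\eta_j=0$ for $j\in Q$. The inequality $(L-1)(M-1)\le\{(L+M)/2-1\}^2$ is used repeatedly.

\medskip
\emph{Odd $d$.} Let $m=d-1\ge2$, so that $\kappa_d=m^2/4$. Put $t_j=(e_j+f_j)/2$ and $\alpha_j=\beta_j=mt_j/2$. Then $R=(R_I+R_J)/2$, where
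\[
R_i=m\sum_{j\in S}t_j\{t_j-\1(j=i)\}.
\]
The number $n_j=(\xi_j+\eta_j)/2$ equals $t_j$ if $j\in S$, and is at most $1/2$ otherwise. Fix $i$ and set
\[
b=1-n_i,\qquad T=\sum_{j\ne i}n_j,\qquad V=m\sum_{j\in S\setminus\{i\}}t_j^2.
\]
Then $R_i\ge V-mb(1-b)$, and $T^2\le m\sum_{j\ne i}n_j^2\le\kappa_d+V$ by the Cauchy--Schwarz inequality. Moreover,
\[
(L-1)(M-1)+mb(1-b)\le(T-b)^2+mb(1-b)\le T^2+(m-2T)b-b^2.
\]
The right-hand side is at most $T^2$ if $T\ge m/2$, and at most $T^2+(m/2-T)^2\le\kappa_d$ otherwise. In both cases it is at most $\kappa_d+V$. Thus $(L-1)(M-1)\le\kappa_d+R_i$ for every $i$, and \eqref{eq:A5} follows.

\medskip
\emph{Even $d$.} Write $d=2c+2$ with $c\ge1$, so that $\kappa_d=c^2+c$. Call $j$ heavy if $e_j+f_j>1$, and light otherwise. Exactly one of the sets $P\setminus\{j\}$ and $Q\setminus\{j\}$ has at most $c$ elements. Choose
\[
(\alpha_j,\beta_j)=
\begin{cases}
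(c,\;c+e_j/2)&\text{if $j$ is heavy and }|P\setminus\{j\}|\le c,\\
(c+f_j/2,\;c)&\text{if $j$ is heavy and }|Q\setminus\{j\}|\le c,\\
(1/2,\;e_j)&\text{if $j$ is light and }j\in P,\\
(f_j,\;1/2)&\text{if $j$ is light and }j\in Q.
\end{cases}
\]
Let $S^*$ be the set of heavy indices in $S$, and put $s=|S^*|$ and $z=\sum_{j\in S^*}(e_j+f_j-1)\in[0,s]$. As $\xi_j+\eta_j\le1$ for $j\notin S^*$, one has $0\le L+M\le d+z$, so that
\begin{equation}\label{eq:A6}\tag{A6}
(L-1)(M-1)\le(c+z/2)^2.
\end{equation}

\emph{Case $s=0$.} The term of $R$ indexed by $j\in S\cap P$ is at least
\[
e_j/2-\1(I=j)/2-e_j\1(J=j)\ge-\{\1(I=j)+\1(J=j)\}/2.
\]
The same lower bound holds for $j\in S\cap Q$. Hence $R\ge-1$, and \eqref{eq:A5} follows from \eqref{eq:A6} because $c^2\le\kappa_d-1$.

\emph{Case $s\ge2$.} All weights lie in $[0,c+1/2]$, and for heavy $j$,
\[
\alpha_je_j+\beta_jf_j=c(e_j+f_j)+e_jf_j/2\ge c(e_j+f_j)+(e_j+f_j-1)/2.
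\]
Hence $R\ge c(s+z)+z/2-2c-1$. By \eqref{eq:A6},
\[
\kappa_d+R-(L-1)(M-1)\ge c(s-1)-1-\frac{z(z-2)}4\ge(s-2)\Bigl(c-\frac s4\Bigr),
\]
which is non-negative because $s\le2c+2\le4c$.

\emph{Case $s=1$.} Let $S^*=\{i\}$. The setting is invariant under the exchange of $(A,e,I,P,\alpha)$ with $(B,f,J,Q,\beta)$, so one may assume that $|P\setminus\{i\}|\le c$. Put $a=1-e_i$ and $b=1-f_i$, and note that $a+b<1$. The weights of light indices are at most $1\le\alpha_i\wedge\beta_i$. Therefore
\[
R\ge-c(a+b)-\frac{(1-a)b}2+\sum_{j\ne i}\xi_j\eta_j+\frac12\sum_{j\in Q\setminus\{i\}}\eta_j.
\]
With $p=\sum_{j\ne i}\xi_j$ and $q=\sum_{j\ne i}\eta_j$, it remains to show that
\[
(p-a)(q-b)+c(a+b)+\frac{(1-a)b}2-\sum_{j\ne i}\xi_j\eta_j-\frac12\sum_{j\in Q\setminus\{i\}}\eta_j\le c^2+c.
\]
The left-hand side is affine in each pair $(\xi_j,\eta_j)$, and this pair lies in the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. It is thus enough to consider the case where every pair is a vertex. Then $p$ and $q$ are non-negative integers with $p+q\le2c+1$. As $|P\setminus\{i\}|\le c$, the left-hand side is at most
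\[
\Psi(a,b)=(p-a)(q-b)+c(a+b)+\frac{(1-a)b}2-\frac{(q-c)_+}2.
\]
If $p=q=0$, then $\Psi(a,b)\le1/4+c+1/2\le c^2+c$, because $a+b<1$. Otherwise, as $\Psi$ is affine in each argument, it suffices to check the corners of $[0,1]^2$:
\begin{align*}
\Psi(0,0)&\le pq\le c^2+c,\\
\Psi(1,0)&\le(p-1)q+c\le c^2+c,\\
\Psi(1,1)&\le(p-1)(q-1)+2c\le c(c-1)+2c=c^2+c,\\
\Psi(0,1)&=p(q-1)+c+\{1-(q-c)_+\}/2\le c^2+c.
\end{align*}
The last line holds because the integer $p(q-1)$ is at most $c^2$, with equality only if $q=c+1$. This completes the proof of \eqref{eq:A5}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cov}]
The integrand in \eqref{eq:A2} vanishes outside $\Omega_0=G(\bx)\cap G(\by)$. Apply Lemma~\ref{l:comb} with
\[
A_j=G_j(x_j)\cap\Omega_0,\quad B_j=G_j(y_j)\cap\Omega_0,\quad P=\{j:x_j\le y_j\},\quad I=I_{\bx},\quad J=I_{\by}.
\]
As $G_j(x_j\wedge y_j)\subset\Omega_0$, one has $D_j=G_j(x_j\wedge y_j)$. The hypotheses on $I$ and $J$ follow from \eqref{eq:A3} if $x_j\wedge y_j>0$, and are trivial otherwise. Hence $\hat k\le\kappa_d\rho(\Omega_0)=\kappa_dk$.

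Optimality was shown in Example~\ref{ex:tawn}. The last assertion follows from Proposition~\ref{p:ltd} for $d=2$, and from $\kappa_3=1$ and $\kappa_d\ge2$ for $d\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:var}]
The pointwise bound is \eqref{eq:ray} with $\nu$ a point mass. By the assumption on $\nu$ and Proposition~\ref{p:ltd}, both integrals in \eqref{eq:ray} converge absolutely, almost surely and in $L^2$. On $\Omega$, define
\[
Z=\int\1_{G(s\bx)}\exp\{-s\ell(\bx)\}\,\nu(\dd s),\qquad
Z_j=\int\1_{G_j(sx_j)}\exp\{-s\ell(\bx)\}\,\nu(\dd s),
\]
so that $0\le Z_j\le Z$. By homogeneity, the elasticities $e_j$ at $\exp(-s\bx)$ do not depend on $s$. Lemma~\ref{l:rep} and Fubini's theorem show that the variance on the right of \eqref{eq:ray} is $\int Z^2\,\dd\rho<\infty$, and that the one on the left is $\int(Z-\sum_je_jZ_j)^2\,\dd\rho$.

Since $G_j(t)\cap G_j(t')=G_j(t\wedge t')$, identity \eqref{eq:A3} gives $\int\{e_j-\1(I_{\bx}=j)\}Z_j^2\,\dd\rho=0$ for every $j$. It is thus enough to prove that, for every $i$,
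\[
\Phi=\Bigl(Z-\sum_je_jZ_j\Bigr)^2-\sum_j(d\,e_j-1)\{e_j-\1(j=i)\}Z_j^2\le\gamma_dZ^2.
\]
This is trivial if $Z=0$, and by scaling one may otherwise take $Z=1$. Put $m=d-1$, $\tau=Z_i$, $p=e_iZ_i$ and $T=\sum_{j\ne i}e_jZ_j$, so that $0\le p\le\tau\le1$. The Cauchy--Schwarz inequality and $Z_j^2\le Z_j$ give
\[
\sum_{j\ne i}(d\,e_j-1)e_jZ_j^2\ge\frac dm\,T^2-T.
\]
Also, $(d\,e_i-1)(1-e_i)\tau^2=mp(\tau-p)-(\tau-p)^2$. Therefore
\begin{equation}\label{eq:A7}\tag{A7}
\Phi\le\bigl\{(2p-1)T-T^2/m\bigr\}+\bigl\{(1-p)^2-(\tau-p)^2+mp(\tau-p)\bigr\}.
\end{equation}

If $p\le1/2$, the first brace is non-positive. The second equals $1-\tau^2-2p(1-\tau)+mp(\tau-p)$, which is at most $1-\tau^2+m\tau^2/4\le\gamma_d$.

If $p>1/2$, the derivative of the second brace in $\tau\in[p,1]$ is $mp-2(\tau-p)$, which is positive because $m\ge2$. One may then replace $\tau$ by $1$. For $\tau=1$, and for any $p\in[0,1]$ and $m\ge1$, the right-hand side of \eqref{eq:A7} is at most
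\begin{equation}\label{eq:A8}\tag{A8}
m(2p-1)^2/4+mp(1-p)=m/4.
\end{equation}
This proves \eqref{eq:ray}.

By Example~\ref{ex:tawn}, the constant in the pointwise bound is at least $(d-1)/4$. It is also at least $1$: for $C=\Pi$ and $\bu=\bv=(t,\ldots,t)$, \eqref{eq:A1} gives $\hat k/k=1-d(t^{-1}-1)/(t^{-d}-1)$, which tends to $1$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fun}]
The argument is that of \cite{GS10}. As $\T$ is non-decreasing, its derivative at $C$ is a positive linear functional on the continuous functions, and hence is integration against a finite positive measure $\lambda$. By the functional delta method, $\var(\Theta)=\iint K\,\dd\lambda\,\dd\lambda$ and $\var(\hat\Theta)=\iint\hat K\,\dd\lambda\,\dd\lambda$. Integrating the bounds of Propositions~\ref{p:ltd} and~\ref{p:cov} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
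The covariance of $W$ is $\mu\{E(\bx)\cap E(\by)\}$. With $Z=\1_{E(\bx)}$ and $Z_j=\1_{E_j(x_j)}$, one thus has $\var\{\hat W(\bx)\}=\int(Z-\sum_je_jZ_j)^2\,\dd\mu$. By \eqref{eq:A4}, this equals $\int\Phi\,\dd\mu$, where $\Phi$ is defined as above with $i=I_{\bx}$.

Outside $E(\bx)$, $\Phi$ vanishes. On $E(\bx)$, the definition of $I_{\bx}$ gives $\tau=Z_i=1$. So $\Phi\le(d-1)/4$ there by \eqref{eq:A7} and \eqref{eq:A8}, both of which are valid for all $d\ge2$. Optimality was shown in Example~\ref{ex:tawn}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B14} A. B\"ucher, A note on nonparametric estimation of bivariate tail dependence, \emph{Stat. Risk Model.} 31 (2014) 151--162.

\bibitem{EKS12} J.H.J. Einmahl, A. Krajina, J. Segers, An M-estimator for tail dependence in arbitrary dimensions, \emph{Ann. Statist.} 40 (2012) 1764--1793.

\bibitem{EP72} J.D. Esary, F. Proschan, Relationships among some concepts of bivariate dependence, \emph{Ann. Math. Statist.} 43 (1972) 651--655.

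\bibitem{GMN19} C. Genest, M. Mesfioui, J.G. Ne\v{s}lehov\'a, On the asymptotic covariance of the multivariate empirical copula process, \emph{Depend. Model.} 7 (2019) 279--291.

\bibitem{GS09} C. Genest, J. Segers, Rank-based inference for bivariate extreme-value copulas, \emph{Ann. Statist.} 37 (2009) 2990--3022.

\bibitem{GS10} C. Genest, J. Segers, On the covariance of the asymptotic empirical copula process, \emph{J. Multivariate Anal.} 101 (2010) 1837--1845.

\bibitem{GuS12} G. Gudendorf, J. Segers, Nonparametric estimation of multivariate extreme-value copulas, \emph{J. Statist. Plann. Inference} 142 (2012) 3073--3085.

\bibitem{MO88} A.W. Marshall, I. Olkin, Families of multivariate distributions, \emph{J. Amer. Statist. Assoc.} 83 (1988) 834--841.

\bibitem{S12} J. Segers, Asymptotics of empirical copula processes under non-restrictive smoothness assumptions, \emph{Bernoulli} 18 (2012) 764--782.

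\bibitem{T90} J.A. Tawn, Modelling multivariate extreme value distributions, \emph{Biometrika} 77 (1990) 245--253.

\end{thebibliography}
\end{document}
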